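\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[A Lindeberg--Feller theorem on all periodic orbits]{A Lindeberg--Feller Theorem on All Periodic Orbits under Specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For expansive systems with specification we prove a Lindeberg--Feller theorem for the uniform measure on the whole set of points of a given period. It also holds for Gibbs weights and for the limiting equilibrium states. There is no gap condition, and the only hypothesis on the array is a bound on its oscillations. As applications we obtain a central limit theorem for time-dependent observables whose variance diverges arbitrarily slowly, and a sharp integral test for a single observable. An example shows that expansiveness cannot be omitted.
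\end{abstract}
\maketitle

\section{Fluctuations over all periodic orbits}\label{sec:1}

The central limit theorem (CLT) for H\"older observables along periodic orbits is classical for uniformly hyperbolic systems (see \cite{La,CP}, and \cite{DFKLL} for a recent quantitative version on the circle). Its proofs use Markov partitions and transfer operators. Bowen \cite{Bo} showed that equidistribution of periodic orbits needs only expansiveness and specification. For subshifts with specification, Climenhaga \cite{Cl} built towers and deduced the CLT for a H\"older observable with respect to the equilibrium state.

Denker, Senti and Zhang \cite[Theorem A]{DSZ} derived a Lindeberg-type CLT from specification itself. It concerns \emph{$\epsilon$-independent sets}, which are subsets of the periodic points constructed to be in bijection with a Cartesian product. It assumes an oscillation condition and a gap condition, and its converse needs a third condition. Thompson and Wang \cite{TW} extended the method to geodesic flows in non-positive curvature and to weighted orbits, again for specially constructed families. These theorems describe neither the set of all periodic points nor the limiting measure. The authors of \cite{DSZ} leave open whether the remaining periodic orbits contribute further fluctuations, and they doubt that global specification can give a CLT for the measure of maximal entropy in general.

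We show that for expansive systems the Lindeberg--Feller theorem holds in its classical form, on all periodic points and for the limiting measure.

Let $T$ be an expansive homeomorphism, or a positively expansive continuous map, of a compact metric space $X$, with expansivity constant $\epsilon^*$. In both cases we call $(X,T)$ \emph{expansive}. Assume global specification (Definition~\ref{def:spec}). A potential $\varphi$ is \emph{dynamically H\"older} if $|\varphi(x)-\varphi(y)|\le Ce^{-cn}$ whenever $d(T^jx,T^jy)\le\epsilon^*$ for $|j|\le n$ (for $0\le j\le n$ in the positively expansive case). Write $S^N\varphi=\sum_{j=0}^{N-1}\varphi\circ T^j$. If $P_N=\{p:T^Np=p\}$ is not empty, put
\[
\nu_N=\frac1{Z_N}\sum_{p\in P_N}e^{S^N\varphi(p)}\delta_p,\qquad Z_N=\sum_{p\in P_N}e^{S^N\varphi(p)}.
\]
We also allow $N=\infty$, with $P_\infty=X$ and $\nu_\infty=\mu$ the unique equilibrium state. For $\varphi=0$ these are the uniform measure on $P_N$ and the measure of maximal entropy. For a set of times $I$ let $d_I(x,y)=\sup_{j\in I}d(T^jx,T^jy)$.

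\begin{definition}[Dynamical array]\label{def:array}
The $l$-th row of a \emph{dynamical array} consists of a period $N=N_l\le\infty$, finite non-empty intervals of integers $I_1<\dots<I_k$ in $[0,N)$, and Borel functions $H_1,\dots,H_k:P_N\to\mathbb R$ in $L^2(\nu_N)$. We write $H=\sum_iH_i$ and denote its variance by $\sigma_l^2$.
\end{definition}

The model case is $H_i=\sum_{j\in I_i}h_{l,j}\circ T^j$. The intervals may have any lengths and may be adjacent.

\begin{definition}[Oscillation]\label{def:osc}
Fix $\epsilon>0$. For an interval $J\subset\{1,\dots,k\}$ let $H_J=\sum_{i\in J}H_i$, let $I_J$ be the smallest interval containing $\bigcup_{i\in J}I_i$, and let
\[
\omega_J(p)=\sup\{|H_J(p)-H_J(q)|:\ q\in P_N,\ d_{I_J}(p,q)<\epsilon\}.
\]
The \emph{oscillation} of the row is
\[
\Omega_l=\inf\ \sum_{m=1}^r\Bigg(\sum_{J\in\mathcal D_m}\Big\|\sum_{J'\in\mathcal D_{m-1},\,J'\subset J}\omega_{J'}\Big\|_{L^2(\nu_N)}^2\Bigg)^{1/2}.
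\]
The infimum is over all chains $\mathcal D_0,\dots,\mathcal D_r$, $r\ge1$, of successively coarser partitions of $\{1,\dots,k\}$ into intervals, from the singletons to the trivial partition.
\end{definition}

The one-step chain and the dyadic chain give
\begin{equation}\label{eq:chains}
\Omega_l\le\Big\|\sum_i\omega_{\{i\}}\Big\|_2,\qquad
\Omega_l\le\sqrt2\sum_{1\le2^m\le k}\Big(\sum_{J\in\mathcal D_m}\|\omega_J\|_2^2\Big)^{1/2},
\end{equation}
where in the second bound $\mathcal D_m$ consists of intervals of length $2^m$, the last one possibly shorter.

\begin{theoremA}
Let $(X,T)$ be expansive with global specification and let $\varphi$ be dynamically H\"older. Consider a dynamical array with $\sigma_l>0$ and $\Omega_l=o(\sigma_l)$, and write $\bar H_i=H_i-\int H_i\,d\nu_{N_l}$. Then the Lindeberg condition
\[
\lim_{l\to\infty}\frac1{\sigma_l^2}\sum_i\int_{\{|\bar H_i|>t\sigma_l\}}\bar H_i^2\,d\nu_{N_l}=0\qquad\text{for all }t>0
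\]
holds if and only if $\max_i\nu_{N_l}(|\bar H_i|>t\sigma_l)\to0$ for all $t>0$ and
\[
\lim_{l\to\infty}\nu_{N_l}\Big(\sum_i\bar H_i\le t\sigma_l\Big)=\frac1{\sqrt{2\pi}}\int_{-\infty}^te^{-u^2/2}\,du\qquad\text{for all }t\in\mathbb R.
\]
\end{theoremA}

No relation between $\sigma_l^2$ and the sum of the block variances is assumed, and the converse needs no additional condition. The oscillation condition is also much less restrictive. Take $k$ blocks of length $n$, oscillations of order one and variance of order $kn$. Then the condition of \cite{DSZ} requires $k=o(n)$, whereas ours holds for every $k$ once $n\to\infty$. Remark~\ref{rem:compare} gives a precise comparison.

In the next two theorems $(X,T)$ and $\varphi$ are as in Theorem A, and no Lindeberg condition has to be checked. The first is an analogue of Dobrushin's CLT for inhomogeneous Markov chains \cite{Do}.

\begin{theoremB}
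Let $h_{l,j}$, $0\le j<n_l\le N_l$, be finitely many Borel functions with $|h_{l,j}|\le1$. Suppose that for all intervals $I\subset[0,n_l)$
\[
\Big|\sum_{j\in I}\big(h_{l,j}(T^jx)-h_{l,j}(T^jy)\big)\Big|\le1\qquad\text{whenever }d_I(x,y)<\epsilon.
\]
If the $\nu_{N_l}$-variance $\sigma_l^2$ of $\sum_jh_{l,j}\circ T^j$ tends to infinity, then this sum, centered and divided by $\sigma_l$, converges in law to $\mathcal N(0,1)$.
\end{theoremB}

For a single function put $\omega_n(h)=\sup\{|S^nh(x)-S^nh(y)|:d_{[0,n)}(x,y)<\epsilon\}$.

\begin{theoremC}
Let $\beta$ be concave and non-decreasing on $[0,\infty)$ with $\beta(0)=0$.
\begin{enumerate}
\item Suppose $\sum n^{-3/2}\beta(n)<\infty$, and let $h$ be bounded and Borel with $\omega_n(h)\le\beta(n)$ for all $n$. Then $\sigma_h^2=\lim N^{-1}\operatorname{Var}_\mu(S^Nh)$ exists, and $N^{-1/2}(S^Nh-N\int h\,d\mu)$ converges in law to $\mathcal N(0,\sigma_h^2)$, both under $\nu_N$ and under $\mu$.
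\item Suppose $\sum n^{-3/2}\beta(n)=\infty$. Then on the full $2$-shift, with $\varphi=0$, there is a continuous $h$ with $\omega_n(h)\le\beta(n)$ for all $n$ for which these laws under $\nu_N$ are not tight.
\end{enumerate}
\end{theoremC}

The theorem in \cite{DSZ} does not assume expansiveness. On the set of all periodic points this assumption cannot be removed.

\begin{theoremD}
There is a homeomorphism with global specification, finite entropy and finite sets $P_N$, together with an array with $\Omega_l=0$, such that for the uniform measures on $P_N$ the Lindeberg condition holds and the CLT fails.
\end{theoremD}

The dynamical input is that two random periodic orbits can exchange a segment with almost no change in their joint law. Its starting point is a metric version of Bertrand's construction of a synchronizing word \cite{Be}, which also underlies \cite{Cl}. On the probabilistic side we adapt several known ideas. The series in Theorem C and the summation over dyadic scales are modelled on the condition of Maxwell and Woodroofe \cite{MW}, which Peligrad and Utev \cite{PU} showed to be optimal for stationary processes. Sufficiency of the Lindeberg condition, normalized by the true variance, was proved for uniformly mixing arrays by Utev \cite{Ut}; see also \cite{DSZ2} for Gibbs--Markov maps. We further use Tikhomirov's differential equation for characteristic functions \cite{Ti} and a stopping argument in the style of John and Nirenberg \cite{JN}.

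\medskip
\textbf{Structure of the paper.}
Section~\ref{sec:2} contains definitions and counting estimates. Section~\ref{sec:3} proves the exchange theorem and Section~\ref{sec:4} proves Theorem A. Theorems B and C are derived in Section~\ref{sec:5}, and Theorem D in Section~\ref{sec:6}.

\section{Notation and definitions}\label{sec:2}

Intervals are intervals of integers. We write $S_I\varphi=\sum_{j\in I}\varphi\circ T^j$, $d_I(x,A)=\inf_{y\in A}d_I(x,y)$ and $B_I(A,\eta)=\{x:d_I(x,A)<\eta\}$. Two points are \emph{$\eta$-close on $I$} if $d_I(x,y)\le\eta$. The letters $C,c$ denote positive constants which depend only on the system, $\varphi$ and $\epsilon$ and may change from line to line.

\subsection{Specification}
We use the definition of \cite{DSZ}.

\begin{definition}\label{def:spec}
$(X,T)$ has \emph{global specification} if for every $\eta>0$ there is $M(\eta)$ with the following property. For all $M\ge M(\eta)$, $k,n\ge1$ and $x_1,\dots,x_k\in X$, some $p\in P_{k(n+M)}$ satisfies $d_{[0,n)}(T^{(i-1)(n+M)}p,x_i)<\eta$ for all $i$.
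\end{definition}

Such a map is onto. If it is positively expansive, its natural extension is an expansive homeomorphism with global specification and the same periodic orbits. The potential and the measures $\nu_N$ lift. By uniform continuity of the projection, the lifted oscillations at a small enough scale are at most the original ones. So we assume that $T$ is a homeomorphism.

For the same reason we may change the metric and assume $\epsilon\le1$. By Fathi \cite[Theorem 5.1]{Fa}, after rescaling, there are a compatible metric and $\theta\in(0,1)$ with
\[
\max\{d(Tx,Ty),d(T^{-1}x,T^{-1}y)\}\ge\min\{\theta^{-1}d(x,y),2\}.
\]
Iterating, for $-\infty\le a\le j\le b\le\infty$,
\begin{equation}\label{eq:H}
d_{[a,b]}(x,y)\le1\quad\Longrightarrow\quad d(T^jx,T^jy)\le\theta^{\min(j-a,b-j)}d_{[a,b]}(x,y).
\end{equation}
In particular, points that are $1$-close on $\mathbb Z$ coincide. We record three consequences.

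\emph{Distortion.} If $d_I(x,y)\le1$ on a finite interval $I$, then $|S_I\varphi(x)-S_I\varphi(y)|\le C$.

\emph{Splitting.} Let $I'$ be obtained from a finite or infinite interval $I$ by deleting at most $b$ times. A set of $d_{I'}$-diameter at most $1$ is a union of $C(b,\eta)$ sets of $d_I$-diameter at most $\eta$. Indeed, by \eqref{eq:H} its points are $\eta$-close at all but boundedly many times of $I$, and at those times we use a finite cover of $X$.

\emph{Gluing.} Finitely many orbit segments of any lengths, separated by gaps longer than a constant depending on $\eta$, are $\eta$-shadowed by one orbit. The first and last segments may be infinite. If the segments are so separated in $\mathbb Z/N$, the orbit can be taken in $P_N$. To see this, take $k=2$ and $n\to\infty$ in Definition~\ref{def:spec} to join any past to any future. Repeat this from left to right; by \eqref{eq:H} the errors are bounded by a geometric series. The case $k=1$ closes the orbit.

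\subsection{Counting orbit segments}
Normalize $\varphi$ to have pressure zero. Bowen \cite{Bo} proved that $C^{-1}\le Z_N\le C$ whenever $P_N\ne\emptyset$, and that $\nu_N\to\mu$ weakly. For a finite interval $I$ call $\sup_Ae^{S_I\varphi}$ the \emph{$I$-weight} of a set $A$. Let $m_I(A)$ be the infimum of the total $I$-weight of finite covers of $A$ by sets of $d_I$-diameter at most $1$. It is monotone and subadditive in $A$.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item[(i)] $m_I(X)\le C$, and $m_{I\cup J}(A\cap B)\le m_I(A)m_J(B)$ for adjacent intervals. Hence $m_J(A)\le Cm_I(A)$ if $I\subset J$.
\item[(ii)] Let $I''\subset I\cap I'$ be an interval missing at most $b$ times of $I\cup I'$. If each point of $A'$ is $\frac13$-close on $I''$ to a point of $A$, then $m_{I'}(A')\le C(b)\,m_I(A)$.
\item[(iii)] If $|I|\le N\le\infty$ and $A$ is Borel, then $\nu_N(A)\le Cm_I(A)$.
\item[(iv)] If $|I|\le N\le\infty$ and $A\subset P_N$, then $m_I(A)\le C(\eta)\,\nu_N(B_I(A,\eta))$.
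\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $d_I$-balls of radius $\frac12$ around the points of $P_{|I|+M(1/2)}$ cover $X$, and the sums $Z_N$ are bounded. For the product bound, intersect covers.

(ii) Split the sets of a cover of $A$ into pieces of $d_I$-diameter at most $\frac13$. The points of $A'$ attached to one piece have $d_{I''}$-diameter at most $1$. Split again and use distortion.

(iii) For finite $N$ we may assume $|I|=N$ by (i). A set of diameter at most $1$ then contains at most one point of $P_N$. For $N=\infty$, apply this and (ii) to the open set $B_I(A,\frac13)$ and pass to the limit.

(iv) Assume $\eta\le\frac13$. Using a maximal $\eta$-separated subset of $A$, it suffices to show that the closed $d_I$-ball of radius $\eta/4$ around $p\in P_N$ has measure at least $c(\eta)e^{S_I\varphi(p)}$. Let $N$ be finite. If $N-|I|$ is bounded in terms of $\eta$, the mass of $p$ suffices. Otherwise let $J$ be the complementary arc with a gluing gap removed at each end, and let $Q$ be the set of points of $P_N$ in the ball. Every point of $X$ is $\eta$-close on $J$ to a point of $Q$. By (ii) and (iii), $\sum_{q\in Q}e^{S_J\varphi(q)}\ge m_J(Q)\ge c\,m_J(X)\ge c$, and distortion gives the claim. For large $N$ this argument applies to any $p\in X$, which gives the case $N=\infty$.
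\end{proof}

By (i) and (iii), for disjoint intervals $I,J\subset[0,N)$ and Borel sets $A,B$,
\begin{equation}\label{eq:dom}
\nu_N(A\cap B)\le C\,m_I(A)\,m_J(B).
\end{equation}

\section{Exchanging orbit segments under specification}\label{sec:3}

Specification does not say that the past of a point can be joined to the future of a nearby point without a gap. We first find places where this is possible for most orbits. Put $\delta=1/100$, and fix $M$ such that the gap $(-M,M)$ suffices for $\delta$-shadowing.

\begin{lemma}\label{lem:bridge}
There are $x_*,y_*\in X$, $\rho\in(0,\delta)$ and a closed set $\Gamma$ of $d_{[-M,M]}$-diameter at most $\delta$ with the following property. Let $U_j,V_j$ be the closed balls of radius $j\rho$ around $x_*,y_*$. For all $x\in U_4$ and $y\in V_4$ there is a unique point $[x,y]\in\Gamma$ which is $\delta$-close to $x$ on $(-\infty,-M]$ and to $y$ on $[M,\infty)$.
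\end{lemma}

\begin{proof}
Cover $X$ by finitely many closed sets of $d_{[-M,M]}$-diameter at most $\delta$. For each of them, the pairs $(x,y)$ having a shadowing point in it form a closed set. These closed sets cover $X^2$, so one has interior. Uniqueness follows from \eqref{eq:H}.
\end{proof}

Let $R=\{[x,y]:x\in U_1,\ y\in V_1\}$, a compact set. For $r=[x,y]$ and $r'=[x',y']$ in $R$ put $r*r'=[x,y']\in R$. This point is $2\delta$-close to $r$ on $(-\infty,0]$ and to $r'$ on $[0,\infty)$, so it depends only on $r$ and $r'$.

Fix $L_0>M$ such that $\theta^{L_0}\le\rho/2$ and
\begin{equation}\label{eq:surgery}
\text{every $x\in X$ is $2\delta$-close on $\{|j|\ge L_0\}$ to a point of $R$.}
\end{equation}
For \eqref{eq:surgery}, glue the past of $x$ to $x_*$, glue $y_*$ to the future of $x$, and take the bracket.

\begin{definition}
A \emph{link} on $[a,b]$ is a point $w$ with $T^aw\in V_3$ and $T^bw\in U_3$. At an infinite endpoint the condition is omitted. A point $x$ has a \emph{left $L$-cut} at $t$ if $d_{(-\infty,L]}(T^tx,R)\le4\delta$, and a \emph{right $L$-cut} at $t$ if $d_{[-L,\infty)}(T^tx,R)\le4\delta$.
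\end{definition}

\begin{lemma}\label{lem:concat}
Divide $\mathbb Z$ at a finite or periodic set of times $t_i$ with $t_{i+1}-t_i\ge2L_0$. Choose a link $w_i$ on each resulting interval $[t_i,t_{i+1}]$, including the infinite ones. There is a unique $z$ which is $3\delta$-close to each $w_i$ on $[t_i+M,t_{i+1}-M]$ and has $d_{[-M,M]}(T^{t_i}z,\Gamma)\le2\delta$ at each dividing time. If the data are $N$-periodic, then $z\in P_N$.
\end{lemma}

\begin{proof}
In the finite case let $t_0=-\infty$, $z_0=w_0$ and $z_i=T^{-t_i}[T^{t_i}z_{i-1},T^{t_i}w_i]$. By \eqref{eq:H}, $T^{t_{i+1}}z_i\in U_4$, so the next bracket is defined. At a time $j\le t_i-M$ the $i$-th step moves the orbit by at most $\delta\theta^{t_i-M-j}$. These displacements sum to at most $2\delta$, which gives the bounds. The periodic case follows by compactness. Two solutions are $6\delta$-close on $\mathbb Z$, which gives uniqueness and periodicity.
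\end{proof}

\begin{lemma}\label{lem:cuts}
There is $K$ with the following property. Let $L\ge L_0$ and let a finite interval $J$ be divided into consecutive intervals $J_1,\dots,J_k$. Let $Q_i\subset J_i$ consist of $K$ times at distance at least $3L$ from each other and from the ends of $J_i$. Outside a set $A$ with $m_J(A)\le C2^{-k}$, every point is $\rho/2$-close on $J$ to a point having a left $L$-cut in $Q_i$ for more than $3k/4$ indices $i$. The same holds for right cuts, and for the product system with the maximum metric, the potential $\varphi(x)+\varphi(x')$ and the set $R\times R$.
\end{lemma}

\begin{proof}
Let $J_i^-$ be the half-line of times before $J_i$. Suppose that $W$ has $d_{J_i^-}$-diameter at most $1$ and that no point of $W$ has a left $L$-cut in $Q_i$. We claim that
\begin{equation}\label{eq:oneblock}
m_{J_i}(W)\le C/K,
\end{equation}
with $C$ independent of $K$ and $L$. After splitting, assume that the diameter is at most $\frac12$. Let $E\subset W$ be maximal $\frac12$-separated for $d_{J_i}$. For $x\in E$ and $t\in Q_i$, \eqref{eq:surgery} gives $x^t\in T^{-t}R$ which is $2\delta$-close to $x$ on $\{|j-t|\ge L_0\}$. The set of all $x^t$ has $d_{J_i^-}$-diameter at most $1$. By Lemma~\ref{lem:count}(i) and splitting, it is covered by sets of $d_{J_i^-\cup J_i}$-diameter at most $\delta$ and of total $J_i$-weight at most $C$.

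Let $x^t$ and $y^s$ lie in one of these sets. If $t<s$, then $y$ is $3\delta$-close to $x^t$ on $(-\infty,t+L]$, so $y$ has a left $L$-cut at $t$, which is excluded. Thus $s=t$, and $x,y$ are $5\delta$-close on $J_i\setminus(t-L_0,t+L_0)$. By splitting, each covering set accounts for at most $C$ pairs $(x,t)$. Since $|S_{J_i}\varphi(x^t)-S_{J_i}\varphi(x)|\le C$, we get $K\sum_{x\in E}e^{S_{J_i}\varphi(x)}\le C$. This proves \eqref{eq:oneblock}.

Now let $W$ be any set of $d_{J_1^-}$-diameter at most $1$, and let $F\subset\{1,\dots,k\}$. Consider the points of $W$ with no left $L$-cut in $\bigcup_{i\in F}Q_i$. Cover them successively along $J_1,\dots,J_k$, applying \eqref{eq:oneblock} to each piece when $i\in F$ and Lemma~\ref{lem:count}(i) otherwise. This bounds their $m_J$ by $C^kK^{-|F|}$. The sum over $|F|\ge k/4$ is at most $2^{-k}$ if $K$ is large.

By gluing, every point is $\rho/2$-close on $J$ to a point which follows a fixed orbit until a bounded time before $J$. The latter points split into $C$ sets $W$ as above, and Lemma~\ref{lem:count}(ii) finishes the proof. The argument applies unchanged to $T^{-1}$ and to the product system.
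\end{proof}

For $L\ge L_0$ and $b-a\ge3L$, let $D_L(a,b)$ be the set of $z$ such that $d_{[-L,L]}(T^tz,R)\le8\delta$ for $t=a$ and $t=b$, but no link on $[a,b]$ is $24\delta$-close to $z$ on $[a+M,b-M]$.

\begin{proposition}\label{prop:links}
$m_{[a,b]}(D_L(a,b))\le Ce^{-cL}$.
\end{proposition}

\begin{proof}
For $n\ge L$ put
\begin{align*}
E^+_{L,n}&=\{z:\ d_{[M,L]}(z,V_1)\le10\delta,\ d_{[M,n]}(z,V_2)>12\delta\},\\
E^-_{L,n}&=\{z:\ d_{[-L,-M]}(z,U_1)\le10\delta,\ d_{[-n,-M]}(z,U_2)>12\delta\},
\end{align*}
and $e(L)=\sup_{n\ge L}\max\{m_{[0,n]}(E^+_{L,n}),\,m_{[-n,0]}(E^-_{L,n})\}$.

\emph{Step 1: $m_{[a,b]}(D_L(a,b))\le Ce(L)$.}
Let $n=b-a+L_0$, and let $z\in D_L(a,b)$ with $T^az\notin E^+_{L,n}$. Since $d_{[M,L]}(T^az,V_1)\le9\delta$, some $y\in T^{-a}V_2$ is $12\delta$-close to $z$ on $[a+M,b+L_0]$. By \eqref{eq:H} it is $\delta$-close to $z$ on $[b-L,b]$, so $d_{[-L,-M]}(T^by,U_1)\le10\delta$.

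If $T^by\notin E^-_{L,n}$, some $w\in T^{-b}U_2$ is $12\delta$-close to $y$ on $[a-L_0,b-M]$. Then $T^aw\in V_3$ by \eqref{eq:H}, so $w$ is a link, contrary to $z\in D_L(a,b)$. Thus every point of $D_L(a,b)$ either lies in $T^{-a}E^+_{L,n}$ or is $12\delta$-close on $[a+M,b]$ to a point of $T^{-b}E^-_{L,n}$. Apply Lemma~\ref{lem:count}(ii).

\emph{Step 2: $e(L)\to0$.}
For all $n\ge L$, the set $B_{[0,n]}(E^+_{L,n},\delta)$ is contained in
\[
\{z:\ d_{[M,L]}(z,V_1)\le11\delta<d_{[M,\infty)}(z,V_1)\}.
\]
By compactness of $V_1$ these Borel sets decrease to the empty set as $L\to\infty$. Apply Lemma~\ref{lem:count}(iv) with $N=\infty$. The sets $E^-$ are treated by reversing time, here and in the next step.

\emph{Step 3: $e(\ell)\le Ce^{-c\ell}$.}
Let $\Lambda=3L(2K+1)+1$, $k=\lfloor\ell/\Lambda\rfloor\ge1$ and $n\ge\ell$. For $i\le k$ let $J_i=[(i-1)\Lambda,i\Lambda)$. Let $Q_i$ and $Q_i'$ consist of the times $(i-1)\Lambda+3Ls$ with $1\le s\le K$ and with $K<s\le2K$ respectively. Let $D_i$ be the union of the $D_L(a,b)$ with $a\in Q_i$ and $b\in Q_i'$. Then $m_{J_i}(D_i)\le CK^2e(L)$. By Step 2 and Lemma~\ref{lem:count}(i), we can fix $L$ so large that the set $A_0$ of points lying in at least $k/4$ of the $D_i$ has $m_{[0,n]}(A_0)\le C2^{-k}$.

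Lengthening $J_k$ as needed, apply Lemma~\ref{lem:cuts} to left cuts in the $Q_i$ with $J=[0,\ell]$, and to right cuts in the $Q_i'$ with $J=[0,n]$. Call the exceptional sets $A_1$ and $A_2$. Let $z\in E^+_{\ell,n}$, and let $x\in V_1$ be $10\delta$-close to $z$ on $[M,\ell]$. We claim that $z\in A_0\cup A_2$ or $x\in A_1$. By Lemma~\ref{lem:count}(i),(ii) this gives $m_{[0,n]}(E^+_{\ell,n})\le C2^{-k}$, as required.

Suppose not, and let $x',z'$ be the points near $x,z$ given by Lemma~\ref{lem:cuts}. For some $i$ we have $z\notin D_i$, while $x'$ has a left $L$-cut at some $a\in Q_i$ and $z'$ has a right $L$-cut at some $b\in Q_i'$. By \eqref{eq:H}, both $x'$ and $z'$ are $\delta$-close to $z$ on $[a-L,b+L]$. Since $z\notin D_L(a,b)$, some link on $[a,b]$ is $24\delta$-close to $z$ on $[a+M,b-M]$. The two cuts provide links on $(-\infty,a]$ and on $[b,\infty)$, which are $5\delta$-close to $x'$ up to time $a-M$ and to $z'$ from time $b+M$ on.

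Join the three links by Lemma~\ref{lem:concat}. The resulting point $w$ is $28\delta$-close to $x'$ on $(-\infty,b]$ and to $z'$ on $[a,\infty)$. By \eqref{eq:H} it is $\rho/2$-close to $x'$ on $(-\infty,b-L_0]$ and to $z'$ on $[a+L_0,\infty)$. Hence $w\in V_2$ and $d_{[M,n]}(w,z)\le11\delta$, contradicting $z\in E^+_{\ell,n}$.
\end{proof}

\begin{theorem}[Exchange]\label{thm:exchange}
Let $N,N'$ be finite and let $I$ be an interval with $|I|+2g\le\min(N,N')$. Let $I^*$ be the set of residues modulo $N$ at distance more than $g$ from $I$. There is a coupling of two pairs $(p,p')$ and $(q,q')$, each with law $\nu_N\otimes\nu_{N'}$, such that with probability at least $1-Ce^{-c\sqrt g}$
\begin{equation}\label{eq:exchange}
\sum_{j\in I}d(T^jq,T^jp')+\sum_{j\in I^*}d(T^jq,T^jp)\le Ce^{-c\sqrt g}.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $g$ is large. Let $\ell=\lfloor\sqrt g/3\rfloor$ and
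\[
\mathcal A=\{\min I-4i\ell:1\le i\le\ell\},\qquad\mathcal B=\{\max I+4i\ell:1\le i\le\ell\}.
\]
Call a quantity \emph{small} if it is $O(e^{-c\ell})$, and write $\approx$ for equality up to a small error.

\emph{Choosing where to cut.} Put $\Phi=\sum_{|j|\le\ell/2}\varphi\circ T^j$, and for $r,r'\in R$ let
\[
\Delta(r,r')=\Phi(r*r')+\Phi(r'*r)-\Phi(r)-\Phi(r').
\]
This function is symmetric, and $\Delta(r*r',r'*r)=-\Delta(r,r')$. By distortion, $|\Delta|\le C_0$ with $C_0$ independent of $\ell$. If $r,r'$ are moved within $R$ by at most $\frac12$ in $d_{[-\ell,\ell]}$, then $r*r'$ and $r'*r$ move by at most $1$, so the change in $\Delta$ is small.

For $\mathbf p=(p,p')$ and $t\in\mathcal A\cup\mathcal B$, choose $r_t,r_t'\in R$ nearest to $T^tp,T^tp'$ in $d_{[-\ell,\ell]}$. Let $\varrho_t(\mathbf p)$ be the larger of the two distances and let $\Delta_t(\mathbf p)=\Delta(r_t,r_t')$. Let $\psi$ equal $1$ on $[0,5\delta]$, equal $0$ on $[8\delta,\infty)$, and be linear in between. Given $\mathbf p$, activate the times $t$ independently with probabilities
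\[
\alpha_t(\mathbf p)=\psi(\varrho_t(\mathbf p))\,e^{(\Delta_t(\mathbf p)-C_0)/2}.
\]
The probability of drawing $\mathbf p$ and finding that $a\in\mathcal A$ and $b\in\mathcal B$ are the first active times in these sets is
\[
\pi(\mathbf p,a,b)=\nu_N(p)\nu_{N'}(p')\,\alpha_a\alpha_b\prod_{t\in\mathcal A,\,t<a}(1-\alpha_t)\prod_{t\in\mathcal B,\,t<b}(1-\alpha_t).
\]

Apply Lemma~\ref{lem:cuts} to the product system with $L=\ell$, using groups of $K$ consecutive times of $\mathcal A$ and skipping one time between groups. Lemma~\ref{lem:count}(iii) extends to $\nu_N\otimes\nu_{N'}$, since a set of diameter at most $1$ lies in a product of two such sets. So, except with small probability, $\varrho_t\le5\delta$ for at least $c\ell$ times $t\in\mathcal A$, and each of them is active with probability at least $e^{-C_0}$. The same holds for $\mathcal B$. Thus $\pi$ has total mass $\approx1$.

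Call a triple with $\pi>0$ \emph{good} if $p\notin D_\ell(a,b)\cup D_\ell(b,a+N)$ and $p'\notin D_\ell(a,b)\cup D_\ell(b,a+N')$. There are $\ell^2$ pairs $(a,b)$, so by Proposition~\ref{prop:links} the good triples have mass $\approx1$.

\emph{The exchange.} A good triple has four links. Exchange the two on $[a,b]$ and apply Lemma~\ref{lem:concat}. We obtain $q\in P_N$, which is $27\delta$-close to $p'$ on $[a,b]$ and to $p$ on $[b,a+N]$. We also obtain $q'\in P_{N'}$, which is $27\delta$-close to $p$ on $[a,b]$ and to $p'$ on $[b,a+N']$. By \eqref{eq:H}, inequality \eqref{eq:exchange} holds. With $\mathbf q=(q,q')$, the map $(\mathbf p,a,b)\mapsto(\mathbf q,a,b)$ is injective, because two preimages are $54\delta$-close on $\mathbb Z$.

\emph{Comparing masses.} For $t\ne a,b$, the distance on $[t-\ell,t+\ell]$ from $(q,q')$ to $(p,p')$ or to $(p',p)$ is small. Hence $\alpha_t(\mathbf q)\approx\alpha_t(\mathbf p)$.

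The points $T^aq$ and $r_a*r_a'$ are $37\delta$-close on $[-\ell,\ell]$. By \eqref{eq:H} their largest distance occurs at time $-\ell$ or $\ell$. At time $-\ell$, the distances from $T^aq$ to $T^ap$ and from $r_a*r_a'$ to $r_a$ are small. At time $\ell$ the same holds with $p'$ and $r_a'$. The same reasoning applies to $q'$ and at $b$. So for $t=a,b$,
\[
\varrho_t(\mathbf q)\le\varrho_t(\mathbf p)+O(e^{-c\ell}),\qquad\Delta_t(\mathbf q)\approx-\Delta_t(\mathbf p),
\]
and therefore $\alpha_t(\mathbf q)\ge\alpha_t(\mathbf p)e^{-\Delta_t(\mathbf p)}-O(e^{-c\ell})$. Separating the times within $\ell/2$ of $a$ or $b$ from the others, we also find
\[
S^N\varphi(q)+S^{N'}\varphi(q')-S^N\varphi(p)-S^{N'}\varphi(p')\approx\Delta_a(\mathbf p)+\Delta_b(\mathbf p).
\]
Together these estimates give
\[
\pi(\mathbf q,a,b)\ge\pi(\mathbf p,a,b)-Ce^{-c\ell}\nu_N(p)\nu_{N'}(p').
\]

For each good triple put mass $\min\{\pi(\mathbf p,a,b),\pi(\mathbf q,a,b)\}$ on $(\mathbf p,\mathbf q)$. The total mass is $\approx1$. By injectivity both marginals are at most $\nu_N\otimes\nu_{N'}$, so this measure extends to the required coupling.
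\end{proof}

\section{A CLT on all periodic points}\label{sec:4}

Fix $N\le\infty$, and put $\nu=\nu_N$ and $\eta=\epsilon/10$. If $N<\infty$, distances between times are measured in $\mathbb Z/N$, and $|i-j|$ denotes the cyclic distance between indices in a row. If $N=\infty$ both are the usual distances. We write $\gamma(g)$ for a bound of the form $Ce^{-c\sqrt g}$, and $\sigma(\cdot)$ for standard deviation.

\subsection{Labels}
For each finite interval $I\subset[0,N)$ choose a maximal $\eta$-separated set $E_I\subset P_N$ for $d_I$. Draw $p$ with law $\nu$. Given $p$, draw independent \emph{labels} $Y_I\in E_I$, where $\Pb(Y_I=y\mid p)=\chi_{I,y}(p)$ is proportional to $(2\eta-d_I(p,y))^+$. The normalizing sum is at least $\eta$, and by splitting it has at most $C$ non-zero terms. Hence
\begin{equation}\label{eq:lip}
\sum_y|\chi_{I,y}(p)-\chi_{I,y}(q)|\le C\,d_I(p,q).
\end{equation}

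A random variable is \emph{carried by} a set of times if it is a function of the labels of finitely many intervals in that set, which together cover no time more than twice. For $F$ carried by an interval $I$, let $[F]_I$ be the infimum of $\|f\|_{L^2(\nu)}$ over all $f$ such that
\[
\E(|F|^2\mid p)\le f(q)^2\qquad\text{whenever }p,q\in P_N,\ d_I(p,q)<\eta.
\]
Clearly $\|F\|_2\le[F]_I$.

\begin{lemma}\label{lem:labels}
\begin{enumerate}
\item[(i)] If $F$ is a function of $Y_I$ alone, then $[F]_I\le C\|F\|_2$.
\item[(ii)] If $F,G$ are carried by disjoint intervals $I,J\subset[0,N)$, then $\|FG\|_2\le C[F]_I[G]_J$.
\item[(iii)] If $F$ is carried by an arc $I$ and $G$ by the times at distance at least $g$ from $I$, then
$|\E FG-\E F\,\E G|\le\gamma(g)\big(\|FG\|_2+\|F\|_2\|G\|_2\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take
\begin{equation}\label{eq:major}
f(q)^2=\sum_{y\in E_I:\ d_I(q,y)<3\eta}|F(y)|^2.
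\end{equation}
By Lemma~\ref{lem:count}, $\nu(B_I(y,3\eta))\le C\nu(B_I(y,\eta))\le C\,\Pb(Y_I=y)$.

(ii) Given $p$, the variables $F$ and $G$ are independent. By \eqref{eq:dom} and Lemma~\ref{lem:count}(iv), $\nu(A\cap B)\le C\nu(B_I(A,\eta))\,\nu(B_J(B,\eta))$ for $A,B\subset P_N$. Apply this to the superlevel sets of $\E(|F|^2\mid p)$ and $\E(|G|^2\mid p)$, and integrate over both levels.

(iii) For finite $N$ use Theorem~\ref{thm:exchange} with $N'=N$ and $g-1$ in place of $g$. Drawing both families of labels from $q$ gives their joint law $\lambda_1$. Drawing the first from $p'$ and the second from $p$ gives the product $\lambda_2$ of their laws. By \eqref{eq:exchange} and \eqref{eq:lip}, $\|\lambda_1-\lambda_2\|\le\gamma(g)$ in total variation. For $N=\infty$ the functions $\chi_{I,y}$ are continuous on $X$. Apply the same argument to them with a finite period, and let the period tend to infinity. Finally, by Cauchy--Schwarz,
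\[
\Big|\int FG\,d(\lambda_1-\lambda_2)\Big|^2\le\|\lambda_1-\lambda_2\|\int|FG|^2\,d(\lambda_1+\lambda_2).\qedhere
\]
\end{proof}

In particular, if $F_1,F_2,\dots$ are carried by intervals $I_1<I_2<\cdots$ in $[0,N)$, then
\begin{equation}\label{eq:cov}
|\Cov(F_i,F_j)|\le\gamma(|i-j|)[F_i]_{I_i}[F_j]_{I_j},\qquad\sigma^2\Big(\sum_iF_i\Big)\le C\sum_i[F_i]_{I_i}^2.
\end{equation}

The oscillation enters the proof only through the next lemma.

\begin{lemma}\label{lem:approx}
For a row of a dynamical array put $\xi_i=H_i(Y_{I_i})$. Then
\[
\sum_i\|\xi_i-H_i\|_2^2\le\Omega_l^2,\qquad\sigma\Big(H-\sum_i\xi_i\Big)\le C\Omega_l.
\]
\end{lemma}

\begin{proof}
Fix a chain of partitions and put $\xi_J=H_J(Y_{I_J})$. If $d_{I_J}(p,q)<\eta$, then $d_{I_J}(Y_{I_J},q)<\epsilon$, so $|\xi_J-H_J(q)|\le\omega_J(q)$. Taking $q=p$ gives the first bound.

For $J\in\mathcal D_m$ let $\bar\omega_J=\sum\omega_{J'}$ and $F_J=\xi_J-\sum\xi_{J'}$, with sums over the $J'\in\mathcal D_{m-1}$ contained in $J$. Since $\omega_J\le\bar\omega_J$, we have $[F_J]_{I_J}\le2\|\bar\omega_J\|_2$. By \eqref{eq:cov},
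\[
\sigma^2\Big(\sum_{J\in\mathcal D_m}F_J\Big)\le C\sum_{J\in\mathcal D_m}\|\bar\omega_J\|_2^2.
\]
The sum of the $F_J$ over all levels is $\xi_{[1,k]}-\sum_i\xi_i$, and $|H-\xi_{[1,k]}|\le\bar\omega_{[1,k]}$.
\end{proof}

\subsection{Comparison with independent variables}
From now on limits are taken as $l\to\infty$, and the index $l$ is mostly omitted.

\begin{proposition}\label{prop:compare}
Let $\zeta_1,\dots,\zeta_n$ be real, centered and carried by intervals $I_1<\dots<I_n$ in $[0,N)$, and put $a_j=[\zeta_j]_{I_j}$. Suppose that $\sum a_j^2=O(1)$ and $a=\max a_j\to0$. Then for all real $t$
\[
\E e^{it\sum\zeta_j}-\exp\Big(-\frac{t^2}2\sum_{j\ne m}\E\zeta_j\zeta_m\Big)\prod_j\E e^{it\zeta_j}\longrightarrow0.
\]
\end{proposition}

\begin{proof}
All estimates are uniform for $t$ in a bounded set. Let $W=\sum\zeta_j$, $\phi(t)=\E e^{itW}$, $\phi_j(t)=\E e^{it\zeta_j}$ and $F_j=i\zeta_je^{it\zeta_j}$. For fixed $j$, order the indices $m\ne j$ by increasing $|j-m|$. Let $W_{jm}$ be the sum of the $\zeta_s$ that come after $\zeta_m$, and put $G_{jm}=(e^{it\zeta_m}-1)e^{itW_{jm}}$. Then $e^{it(W-\zeta_j)}=1+\sum_mG_{jm}$. With $\Cov$ understood bilinearly,
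\[
\phi'(t)=\sum_j\phi_j'(t)\,\E e^{it(W-\zeta_j)}+\sum_{j\ne m}\Cov(F_j,G_{jm}).
\]
Since $\phi_j'=O(a_j^2)$, the first sum is $\phi\sum\phi_j'+O(a)$. By Lemma~\ref{lem:labels}(ii),(iii), both $\Cov(F_j,G_{jm})$ and $\E\zeta_j\zeta_m$ are $O(\gamma(|j-m|)a_ja_m)$.

Let $|j-m|\le r<r'$, and let $W'$ be the sum of the $\zeta_s$ with $|j-s|>r'$. We have $\E F_j\,\E G_{jm}=O(a_j^2a_m)$ and
\[
F_jG_{jm}=-t\zeta_j\zeta_m\Theta,\qquad\Theta=\int_0^1e^{it(\zeta_j+u\zeta_m+W_{jm})}\,du.
\]
Both $\|\Theta-e^{itW'}\|_2$ and $|\E e^{itW'}-\phi(t)|$ are $O(r'a)$, while $\|\zeta_j\zeta_m\|_2\le Ca_ja_m$. Applying Lemma~\ref{lem:labels}(iii) to $\zeta_j\zeta_m$ and $e^{itW'}$ gives
\[
\Cov(F_j,G_{jm})=-t\phi(t)\,\E\zeta_j\zeta_m+O\big((r'a+\gamma(r'-r))a_ja_m\big).
\]
Sum over $j\ne m$, and let first $l$, then $r'$, then $r$ tend to infinity. We obtain $\phi'=\Psi'\phi+o(1)$, where
\[
\Psi(t)=\sum_j(\phi_j(t)-1)-\frac{t^2}2\sum_{j\ne m}\E\zeta_j\zeta_m=O(1).
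\]
Hence $\phi=e^\Psi+o(1)$. The claim follows because $\sum|\phi_j-1|^2\to0$.
\end{proof}

The sum of the block variances may be much larger than $\sigma_l^2$, so we regroup the blocks before applying this proposition. For an interval $J$ of indices write $W_J=\sum_{i\in J}\xi_i$, and let $W=\sum_i\xi_i$.

\begin{lemma}\label{lem:group}
Let $\xi_i$ be any centered real functions of $Y_{I_i}$ with $\|W\|_2\to1$, and put $a=\max\|\xi_i\|_2$. Let $v\to0$ with $a^2=o(v)$. For large $l$ there is a partition $\mathcal J$ of the indices into $O(1/v)$ intervals such that:
\begin{enumerate}
\item[(i)] $[W_{J'}]_{I_{J'}}\le3\sqrt v$ for every subinterval $J'$ of a member of $\mathcal J$;
\item[(ii)] $W\Rightarrow\mathcal N(0,1)$ if and only if $\sum_{J\in\mathcal J}\E(W_J^2;|W_J|>t)\to0$ for all $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For adjacent intervals $J,J'$, Lemma~\ref{lem:labels}(i) and \eqref{eq:cov} give $|\E W_JW_{J'}|\le Ca^2\sum_rr\gamma(r)$. So variances add up to an error $O(a^2)$. From left to right, choose shortest intervals with variance at least $v$, and attach any remainder to the last one. Each has variance between $v$ and $3v$, and its subintervals have variance at most $4v$. Since $\E W^2=\sum_J\E W_J^2+O(|\mathcal J|a^2)$, we get $\sum_J\E W_J^2\to1$ and $|\mathcal J|=O(1/v)$.

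Let $J$ be any interval, let $r_i$ be the distance from $i\in J$ to its nearer end, and let $d_{I_J}(p,q)<\eta$. By \eqref{eq:H} and \eqref{eq:lip}, the labels $Y_{I_i}$ drawn from $p$ and from $q$ can be coupled so that they differ with probability at most $C\theta^{r_i}$. With $f_i$ the function \eqref{eq:major} for $\xi_i$, Minkowski's inequality gives
\[
\E(W_J^2\mid p)^{1/2}\le\E(W_J^2\mid q)^{1/2}+C\sum_{i\in J}\theta^{r_i/2}f_i(q).
\]
Thus $[W_J]_{I_J}\le\|W_J\|_2+Ca$, which proves (i).

Proposition~\ref{prop:compare} now applies to $(W_J)_{J\in\mathcal J}$, and the sum of the cross terms tends to $0$. So $W$ has the same limit laws as a sum of independent copies of the $W_J$. The classical Lindeberg--Feller theorem \cite[Theorem 15.43]{Kl} gives (ii).
\end{proof}

\begin{lemma}\label{lem:JN}
Let $I_1<\dots<I_n$ be intervals in $[0,N)$ and let $u_1,\dots,u_n$ be Borel functions on $P_N$ with $|u_i|\le1$. Suppose that for every interval $J$ the sum $u_J=\sum_{i\in J}u_i$ satisfies $\|u_J\|_2\le1$, and that $|u_J(p)-u_J(q)|\le1$ when $d_{I_J}(p,q)<\epsilon$. Then $\|u_{[1,n]}\|_3\le C$.
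\end{lemma}

\begin{proof}
Let $u_i^*=\max_{j\ge i}|u_{[i,j]}|$, $u_{n+1}^*=0$ and $G(t)=\max_i\nu(u_i^*>t)$. Fix $i$ and $t>1$. If $u_i^*(p)>t$, let $j(p)$ be the first $j$ with $|u_{[i,j]}(p)|>t$, and let $B(p)$ be the ball in $P_N$ of radius $\eta$ around $p$ for $d_{I_{[i,j(p)]}}$. Select points $p_s$ successively, with $j_s=j(p_s)$ as small as possible subject to the balls $B_s=B(p_s)$ being disjoint. By compactness the selection stops. The doubled balls $B_s'$ cover $\{u_i^*>t\}$.

On $B_s'$ we have $|u_{[i,j_s]}|>t-1$, and $|u_{[i,j]}|\le t+2$ for $j\le j_s$. By Lemma~\ref{lem:count} and \eqref{eq:dom}, $\nu(B_s')\le C\nu(B_s)$ and
\begin{equation}\label{eq:JN}
\nu(B_s'\cap\{F>y\})\le C\nu(B_s)\,\nu(F>y-1)
\end{equation}
for $F=|u_{(j_s,n]}|$ and for $F=u^*_{j_s+1}$.

With the first choice and Chebyshev's inequality, there is a constant $D$ such that $|u_{(j_s,n]}|\le D$ on at least half of each $B_s$. There $|u_{[i,n]}|>t-1-D$. Summing over $s$ and using Chebyshev again gives $G(t)=O(t^{-2})$.

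If $u_i^*>2t+2$ at a point of $B_s'$, then $u^*_{j_s+1}>t$ there. The disjoint balls $B_s$ lie in $\{u_i^*>t-1\}$. So \eqref{eq:JN} with the second choice gives $G(2t+2)\le CG(t-1)^2=O(t^{-4})$, and the third moment is bounded.
\end{proof}

\subsection{Proof of Theorem A}
Normalize $\sigma_l=1$, and center the $H_i$ and the $\xi_i=H_i(Y_{I_i})$. By Lemma~\ref{lem:approx},
\begin{equation}\label{eq:close}
\sum_i\|\xi_i-H_i\|_2^2\to0,\qquad\|W-H\|_2\to0.
\end{equation}
For real numbers $x,y$ one has
\begin{equation}\label{eq:elem}
(x+y)^2\mathbf 1_{\{|x+y|>2t\}}\le4x^2\mathbf 1_{\{|x|>t\}}+4y^2.
\end{equation}
So each of the three properties in the theorem holds for $(H_i)$ if and only if it holds for $(\xi_i)$.

\emph{Sufficiency.} The Lindeberg condition implies negligibility. Choose $\kappa\to0$ with $\sum\E(\xi_i^2;|\xi_i|>\kappa)\to0$. Replace $\xi_i$ by $\xi_i\mathbf 1_{\{|\xi_i|\le\kappa\}}$ minus its mean. By Lemma~\ref{lem:labels}(i) and \eqref{eq:cov}, \eqref{eq:close} remains true, and now $|\xi_i|\le2\kappa$. Take the partition $\mathcal J$ of Lemma~\ref{lem:group} with $v=\kappa$.

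Put $u_i=\E(\xi_i\mid p)$. For a subinterval $J'$ of a member of $\mathcal J$ we have $\|u_{J'}\|_2\le3\sqrt\kappa$. By \eqref{eq:H} and \eqref{eq:lip}, $|u_{J'}(p)-u_{J'}(q)|\le C\kappa$ when $d_{I_{J'}}(p,q)<\epsilon$. Lemma~\ref{lem:JN}, applied to the $u_i/(3\sqrt\kappa)$, gives
\[
\sum_{J\in\mathcal J}\|u_J\|_3^3\le C\sqrt\kappa\to0.
\]
The variables $\xi_i-u_i$ are orthogonal, and $\|\xi_i-u_i\|_2\le\|\xi_i-H_i\|_2$ because $H_i$ is a function of $p$. Hence $\sum_J\|W_J-u_J\|_2^2\to0$. By \eqref{eq:elem} the $W_J$ satisfy the Lindeberg condition, and Lemma~\ref{lem:group}(ii) gives the CLT.

\emph{Necessity.} Assume negligibility and the CLT. We first show that $a=\max\|\xi_i\|_2\to0$. Otherwise, along a subsequence, $a$ is bounded below; let $i$ attain the maximum. Then $\xi_i/a\to0$ in probability, and hence in $L^1$. Lemma~\ref{lem:labels}(i),(ii), applied to $|\xi_i|^{1/2}$ and $|\xi_j|^{1/2}$, gives $\E|\xi_i\xi_j|\le C\|\xi_i\|_1\|\xi_j\|_1=o(a^2)$ uniformly in $j\ne i$. Together with \eqref{eq:cov} this yields $\E\xi_iW=(1+o(1))a^2$. On the other hand $W^2$ is uniformly integrable, by the CLT and $\E W^2\to1$, so $\E(\xi_iW)/a\to0$. This is a contradiction.

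Take $\mathcal J$ from Lemma~\ref{lem:group} with $v=a$, so that the $W_J$ satisfy the Lindeberg condition. Fix $t_0>0$. For $J\in\mathcal J$ and $t\ge t_0$, let $n_t$ be the number of $i\in J$ with $|\xi_i|>t$, and put $\lambda=\E n_t$. Apply Lemma~\ref{lem:labels}(ii) to $\mathbf 1_{\{|\xi_i|>t\}}$ and to the parts of $W_J$ on either side of $i$. For large $l$,
\[
\Pb(|\xi_i|>t,\ |W_J|\le t/2)\le Cvt^{-2}\,\Pb(|\xi_i|>t)\le\tfrac12\Pb(|\xi_i|>t).
\]
The same lemma gives $\E n_t^2\le\lambda+C\lambda^2$. By Cauchy--Schwarz,
\[
\lambda^2/4\le\big(\E(n_t;|W_J|>t/2)\big)^2\le(\lambda+C\lambda^2)\,\Pb(|W_J|>t/2).
\]
The last probability is $O(v/t_0^2)$. So for large $l$ we have $\lambda\le8\,\Pb(|W_J|>t/2)$, for all $J$ and all $t\ge t_0$. Integrating in $t$,
\[
\sum_i\E(\xi_i^2;|\xi_i|>t_0)\le32\sum_{J\in\mathcal J}\E(W_J^2;|W_J|>t_0/2)\to0.
\]
This completes the proof. \qed

\begin{remark}\label{rem:compare}
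Let $s_l^2=\sum_i\sigma^2(H_i)$, and let $\omega_i'$ be the oscillation of $H_i$ at scale $2\epsilon$. The oscillation condition of \cite{DSZ}, read on $P_N$ at this scale, is $\sum_i\int(\omega_i')^j\,d\nu=o(s_l^j)$ for $j=1,2$. It implies $\Omega_l=o(s_l)$. Indeed, $\omega_{\{i\}}(p)\le2\omega_i'(q)$ when $d_{I_i}(p,q)<\epsilon$. The proof of Lemma~\ref{lem:labels}(ii) then gives $\int\omega_{\{i\}}\omega_{\{j\}}\,d\nu\le C\int\omega_i'\,d\nu\int\omega_j'\,d\nu$ for $i\ne j$, and the first bound in \eqref{eq:chains} applies.

If moreover the distances between the blocks tend to infinity, then $\sigma_l/s_l\to1$ by Lemma~\ref{lem:approx} and \eqref{eq:cov}. Sums over the gaps with variance $o(s_l^2)$ may then be added to $H$. For $k_l\to\infty$ equal blocks of a Birkhoff sum, negligibility is automatic by invariance of $\nu$. So for expansive systems, a fixed scale and growing gaps, \cite[Theorem A]{DSZ} holds with $P_N$ in place of the $\epsilon$-independent set, and its converse holds without the uniform oscillation condition. We do not treat the shrinking scales $\epsilon_l$ that are also allowed there.
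\end{remark}

\section{Applications: Birkhoff sums}\label{sec:5}

\begin{proof}[Proof of Theorem B]
Put $v=\sigma_l$. From left to right, divide $[0,n_l)$ into shortest intervals $I_1,\dots,I_k$ whose sums $H_i$ have variance at least $v$, attaching any remainder to the last one. For large $l$, every sum over a subinterval of some $I_i$ has standard deviation at most $6\sqrt v$. Since $\sigma_l/\sqrt v\to\infty$, this forces $k\to\infty$. Also $\sigma(H_i)\ge\sqrt v$ for $i<k$, and $|I_i|\ge\sqrt v$ for all $i$. All $\omega_J$ are at most $1$, so \eqref{eq:chains} gives $\Omega_l\le C\sqrt k$.

Let $\xi_i=H_i(Y_{I_i})$. Remove $g=\lfloor v^{1/4}\rfloor$ times from each end of $I_i$, and let $\xi_i'$ be the corresponding variable for the shortened interval. Then $|\xi_i-\xi_i'|\le2g+2$. By Lemma~\ref{lem:labels}, for $j\ne i$,
\[
|\Cov(\xi_i,\xi_j)|\le\gamma(g)v+Cg\sqrt v=o(v).
\]
This covariance is also at most $\gamma(|i-j|)v$. Hence $\sigma^2(\sum\xi_i)\ge(1-o(1))kv$, and Lemma~\ref{lem:approx} gives $\sigma_l^2\ge(1-o(1))kv$. In particular $\Omega_l=o(\sigma_l)$.

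Apply Lemma~\ref{lem:JN} to the centered summands of $H_i$, divided by $6\sqrt v$. We get $\sum_i\|\bar H_i\|_3^3\le Ckv^{3/2}=o(\sigma_l^3)$. So the Lindeberg condition holds and Theorem A applies.
\end{proof}

\begin{proof}[Proof of Theorem C]
(1) Assume $\int h\,d\mu=0$. Since $\beta$ is monotone, $\tau_m=\sum_{j\ge m}2^{-j/2}\beta(2^j)\to0$ and $\beta(n)=o(\sqrt n)$. We first work under $\mu$, with $k$ adjacent blocks of length $n=2^m$. By \eqref{eq:chains} the oscillation is at most $C\tau_m\sqrt{kn}$.

Choose the sets $E_I$ compatibly with translations. For fixed $m$ the $\xi_i$ are then stationary with summable covariances, so $\sigma(\sum_{i\le k}\xi_i)/\sqrt{kn}$ converges as $k\to\infty$. By Lemma~\ref{lem:approx}, the upper and lower limits of $\sigma(S^Nh)/\sqrt N$ are finite and differ by at most $C\tau_m$. Thus $\sigma_h$ exists.

If $\sigma_h=0$, convergence in law under $\mu$ is clear. Otherwise let $n=2^m\to\infty$ with $n\le N^{1/4}$, and $k=\lfloor N/n\rfloor$. The oscillation, each block sum and the remainder are $o(\sqrt N)$, so Theorem A gives the CLT under $\mu$.

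To pass to $\nu_N$, let $g=\lfloor N^{1/4}\rfloor$ and $I=[0,N-2g)$, and use the label $Y_I$ constructed on $X$. For every $p\in X$,
\[
|S^Nh(p)-S_Ih(Y_I)|\le\beta(N)+2g\|h\|_\infty=o(\sqrt N).
\]
By \eqref{eq:lip} and Theorem~\ref{thm:exchange} with $N'\to\infty$, the laws of $Y_I$ under $\nu_N$ and under $\mu$ differ by at most $\gamma(g)$ in total variation. So the limit law is the same.

(2) Let $X=\{-1,1\}^{\mathbb Z}$, with $\epsilon$ so small that $d(x,y)<\epsilon$ implies $x_0=y_0$. Let $\mathfrak B$ be the Banach space of continuous functions with finite norm $\|h\|=\|h\|_\infty+\sup_n\omega_n(h)/\beta(n)$. Suppose that the laws are tight for all $h\in\mathfrak B$. Then the closed sets
\[
\Big\{h:\ \nu_N\Big(\Big|S^Nh-N\int h\,d\mu\Big|>D\sqrt N\Big)\le\tfrac18\ \text{ for all }N\Big\},\qquad D\in\mathbb N,
\]
cover $\mathfrak B$, so one has interior. Taking differences, the same bound with $2D$ and $\frac14$ holds on a ball around $0$. Locally constant functions have bounded $\omega_n$, so (1) applies to them. It follows that $\sigma_h\le C'\|h\|$ for all locally constant $h$, with a fixed $C'$.

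We may assume that the right derivative $\beta'$ tends to $0$; otherwise replace $\beta$ by a small multiple of $\sqrt t$. For $m\ge0$ put $b_m=\beta'(2^m)-\beta'(2^{m+1})\ge0$. Since $\sum_mb_m\min(n,2^m)=\int_0^n\sum_{2^m>t}b_m\,dt$, we have
\[
\tfrac12(\beta(2n)-\beta(2))\le\sum_mb_m\min(n,2^m)\le\beta(n).
\]
Multiplying the left inequality by $n^{-3/2}$ and summing over $n$ shows that $\sum b_m2^{m/2}=\infty$.

Let $g_m(x)=\operatorname{sign}(x_0+\dots+x_{2^m-1})$ and $h_r=\sum_{m\le r}b_mg_m$. Since $\omega_n(g_m)\le2\min(n,2^m)$, the $h_r$ are bounded in $\mathfrak B$. On the other hand,
\[
\sigma_{h_r}\ge\lim_{N\to\infty}\frac1N\Cov_\mu\Big(S^Nh_r,\sum_{j=0}^{N-1}x_j\Big)=\sum_{m\le r}b_m\int\Big|\sum_{j=0}^{2^m-1}x_j\Big|\,d\mu\ge c\sum_{m\le r}b_m2^{m/2}.
\]
The right side is unbounded, a contradiction. Hence tightness fails for some $h\in\mathfrak B$, and we rescale it to have norm $1$.
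\end{proof}

\section{The role of expansiveness}\label{sec:6}

\begin{proof}[Proof of Theorem D]
Say that $x\in\{-1,1\}^{\mathbb Z}$ has an \emph{$m$-run at $j$} if $x_{j-1}\ne x_j=\dots=x_{j+m-1}\ne x_{j+m}$. Let $q_m=\lceil16^m/(4m^2)\rceil$. Let $X$ be the set of sequences $(x,y^1,y^2,\dots)$, with $y^m\in\{0,\dots,q_m-1\}^{\mathbb Z}$, such that $y^m_j=0$ unless $x$ has an $m$-run at $j$. This is a compact metrizable space, and $T$ shifts all coordinates. It is the inverse limit of the subshifts formed by $(x,y^1,\dots,y^L)$. Each of these has entropy at most $\log32$, since $q_m\le16^m$, and hence so does $X$.

To shadow segments with a given accuracy, it suffices to match $x,y^1,\dots,y^L$ on their $L$-neighborhoods, for some $L$. Copy $x$ on the $(2L+1)$-neighborhoods and $y^1,\dots,y^L$ on the $L$-neighborhoods. Fill in the rest of $x$ arbitrarily, set all other entries to $0$, and repeat periodically. This proves global specification.

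Put $b_m=16^{-m}q_m$. Then $1/(4m^2)\le b_m\le1/(2m^2)$, so $\sum b_m<1$. A constant $x$ has one lift to $P_N$. An $N$-periodic $x$ with runs of lengths $m_1,\dots,m_r$ in one period has $16^Nb_{m_1}\cdots b_{m_r}$ lifts. So $P_N$ is finite, and the run lengths $N-1,1$ give $|P_N|\ge16^N/(8N)$ for $N\ge3$.

A non-constant $x$ is determined by the position and sign of a longest run and by the lengths $m_2,\dots,m_r$ of the following runs. The longest run has $b_{m_1}\le r^2/(2N^2)$. Hence the number of points of $P_N$ whose longest run is shorter than $N-\sqrt N$ is at most
\[
\frac{16^N}N\sum_{r\ge2}r^2\sum_{m_2+\dots+m_r>\sqrt N}b_{m_2}\cdots b_{m_r}=o(16^N/N),
\]
because the double sum is a tail of a convergent series.

Take the $N$ blocks $\{j\}$, $0\le j<N$, with $H_j=x_j$. For small $\epsilon$ all oscillations vanish. By the last estimate and the symmetry $x\mapsto-x$, the law of $H/N$ under the uniform measure on $P_N$ tends to $\frac12(\delta_{-1}+\delta_1)$. So $\sigma(H)\sim N$, the Lindeberg condition holds because $|H_j|=1$, and the CLT fails.
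\end{proof}

\end{document}
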